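\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\M{\mathbf{M}}
\def\J{\mathbf{J}}
\def\G{\mathsf{G}}
\def\U{\mathsf{U}}
\def\rmi{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}

\title[Integrability of $N$ Symplectic Point Vortices]{A Dual Pair and the Integrability\\ of $N$ Symplectic Point Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Khesin's conjecture that three symplectic point vortices in $\R^{2m}$ form a non-integrable system when $m\ge2$.
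A dual pair reduces the dynamics to a Lie--Poisson equation whose quadratic Casimir, redundant on the plane, is an independent conserved quantity in higher dimensions.
This leads to $3m$ explicit commuting integrals for arbitrary non-zero circulations.
We then use the reconstruction phases of three vortices at infinite energy to prove a Bruns-type theorem for all $N\ge3$: every first integral that is algebraic, or meromorphic at the origin, depends on the energy and the impulses.
Hence $N$ symplectic point vortices are integrable by such functions if and only if $N\le3$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Dynamics of $N$ Symplectic Point Vortices}
The symplectic Euler equation \cite{Eb,Kh} describes geodesics on the group of symplectomorphisms of $\R^{2m}\cong\C^m$.
It transports a scalar vorticity, and for $m=1$ it is the Euler equation of a planar ideal fluid.
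Khesin \cite{Kh} introduced \textit{symplectic point vortices} by concentrating this vorticity at distinct points $q_1,\dots,q_N\in\C^m$ with circulations $\Gamma_1,\dots,\Gamma_N\in\R\setminus\{0\}$.
After a constant rescaling of time, they move according to
\begin{equation}\label{eq:motion}
\dot q_j=\rmi\sum_{k\ne j}\Gamma_k\frac{q_j-q_k}{s_{jk}^{m}},\qquad s_{jk}:=|q_j-q_k|^2 .
\end{equation}
We assume $m\ge2$ throughout.
The total circulation $\Gamma:=\sum_j\Gamma_j$ may vanish, and so may any partial sum of two or more circulations.

Write $v\cdot w:=\sum_{\alpha}v^\alpha w^\alpha$ for the bilinear product on $\C^m$.
The symplectic form $\Omega:=\sum_{j,\alpha}\Gamma_j\,dx_j^\alpha\wedge dy_j^\alpha$, where $q_j=x_j+\rmi y_j$, defines Hamiltonian vector fields $X_g$ and a Poisson bracket by
\begin{equation}\label{eq:PB}
X_gf=\{f,g\}=-2\rmi\sum_{j=1}^N\frac1{\Gamma_j}
\left(\frac{\partial f}{\partial q_j}\cdot\frac{\partial g}{\partial\bar q_j}-\frac{\partial f}{\partial\bar q_j}\cdot\frac{\partial g}{\partial q_j}\right).
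\end{equation}
The Hamiltonian of \eqref{eq:motion} comes from the Green function of the Laplacian on $\R^{2m}$:
\begin{equation*}
H:=\frac1{2(m-1)}\sum_{j<k}\frac{\Gamma_j\Gamma_k}{s_{jk}^{m-1}} .
\end{equation*}
It is invariant under the group $\U(m)\ltimes\C^m$ of unitary motions.

The system is \textit{Liouville integrable} if it has $Nm$ functionally independent first integrals in involution.
Three vortices on the plane are integrable, a fact that goes back to Gr\"obli \cite{Gr}; see also \cite{Ar,GaSv}.
Khesin \cite{Kh} showed that two symplectic vortices are integrable in every dimension, and conjectured that three are not when $m\ge2$.

\subsection{Motivating Examples}\label{ssec:examples}
Consider first $N=3$.
The classical planar integrals, formed in each complex coordinate separately, give $2m$ commuting functions.
Together with $H$ they fall short of the required $3m$ by $m-1$.

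A similar gap appears in the equations for the shape of the triangle.
Let
$A:=\frac12\operatorname{Im}\big((\bar q_2-\bar q_1)\cdot(q_3-q_1)\big)$
be its symplectic area.
Then \eqref{eq:motion} gives
\begin{equation}\label{eq:relative}
\dot s_{jk}=4\Gamma_iA\,\big(s_{ki}^{-m}-s_{ij}^{-m}\big)
\end{equation}
for each cyclic permutation $(i,j,k)$ of $(1,2,3)$.
On the plane, $|A|$ equals the Euclidean area $\Delta$, which Heron's formula expresses in terms of the sides.
For $m\ge2$ one has only $|A|\le\Delta$, and so $A$ is a fourth shape variable.
We shall see that \textit{$\Delta^2-A^2$ is conserved}.
This quantity, evaluated for a chain of projections of the triangle, supplies the $m-1$ missing integrals.

Consider next $N=4$ with $\Gamma=0$.
On the plane, the motion with $\sum_j\Gamma_jq_j=0$ is integrable \cite{Ec,ArSt}.
We shall see that its shape dynamics remains integrable in every dimension, although there is no additional algebraic integral on the whole phase space.

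\subsection{Main Results}
We decide the question of integrability for all $m\ge2$, all $N$, and all non-zero circulations:
\textit{(i)~Three symplectic point vortices are Liouville integrable, by $H$ and $3m-1$ explicit polynomials of degree at most four (Theorem~\ref{thm:three}).
(ii)~For $N\ge3$, every first integral that is algebraic, or meromorphic at the origin, is functionally dependent on the energy and the linear and angular impulses (Theorem~\ref{thm:Bruns}).
(iii)~Consequently, the system is Liouville integrable by such functions if and only if $N\le3$ (Corollary~\ref{cor:iff}).}

To our knowledge, no case with $m\ge2$ and $N\ge3$ had been decided before.
Statements (ii) and (iii) do not cover integrals that are only assumed to be smooth or real-analytic away from collisions.

Our starting point is the work of Ohsawa \cite{Oh}, who used a dual pair to identify the reduced spaces of planar vortices with coadjoint orbits and to exhibit their Casimirs.
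The underlying Lie--Poisson bracket is due to Borisov and Pavlov \cite{BoPa} and Bolsinov, Borisov, and Mamaev \cite{BoBoMa}.
Planar configurations give only matrices of rank one, on which all the Casimirs of \cite{Oh} are powers of the linear one.
Symplectic vortices realize the orbits of higher rank of the same Lie algebra, and both (i) and (ii) depend on the quadratic Casimir being independent there.

The result closest to (i) that we know of is that of Montaldi and Shaddad \cite{MoSh}, who reduce three vortices on $\C P^2$ to one degree of freedom.
We pass from the reduced system to the full one by Thimm's method of chains of subgroups \cite{Th,GuSt}.
Statement (ii) is modelled on the theorem of Bruns \cite{Br} in celestial mechanics.
For four planar vortices, non-integrability was established in perturbative regimes in \cite{Zi80,KoCa,CaMoNeOl}; those results concern the logarithmic Hamiltonian and do not apply to \eqref{eq:motion}.
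The idea that complex monodromy obstructs first integrals is Ziglin's \cite{Zi82}.
We apply it to reconstruction phases rather than to variational equations.

\subsection{Outline}
Section~\ref{sec:reduction} sets up the dual pair, and Section~\ref{sec:three} treats three vortices.
In Section~\ref{sec:N}, we restrict a rational first integral to the complex hypersurfaces on which $H$ is infinite.
There each triple of vortices can traverse a closed loop of shapes, and the resulting phase forces the restricted integral to commute with both Casimirs of the triple.
The dual pair then shows that it depends only on the impulses.
Section~\ref{sec:examples} returns to the examples, and the appendices contain the proofs of two lemmas.

\section{Reduction by Unitary Motions}\label{sec:reduction}
\subsection{Impulses and Gram Matrix}
We collect the linear impulse $I:=\sum_j\Gamma_jq_j$ and the angular impulse $R:=\sum_j\Gamma_jq_jq_j^*$ in the Hermitian matrix
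\begin{equation*}
\M:=\sum_{j=1}^N\Gamma_j\begin{bmatrix}1\\q_j\end{bmatrix}\begin{bmatrix}1\\q_j\end{bmatrix}^*
=\begin{bmatrix}\Gamma&I^*\\I&R\end{bmatrix},
\end{equation*}
with rows and columns indexed by $0,1,\dots,m$.
By \eqref{eq:PB}, the complex span of the Hamiltonian vector fields of its entries consists of the fields
\begin{equation}\label{eq:motions}
\dot q_j=Lq_j+\ell,\qquad \dot{\bar q}_j=-L^T\bar q_j+\ell',\qquad L\in\C^{m\times m},\quad \ell,\ell'\in\C^m .
\end{equation}
Thus $\M$ is a momentum map for the unitary motions, and its entries Poisson commute with every function invariant under them.

The second momentum map is the Gram matrix of the relative positions $z_j:=q_j-q_N$:
\begin{equation*}
\J:=\big(\bar z_j\cdot z_k\big)_{j,k=1}^{N-1}.
\end{equation*}
For a matrix $\xi$, set $J_\xi:=\sum_{j,k}\xi_{jk}\,\bar z_j\cdot z_k$.
From \eqref{eq:PB} we obtain
\begin{equation}\label{eq:LP}
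\{J_\xi,J_\eta\}=-2\rmi\,J_{\xi B\eta-\eta B\xi},\qquad B_{jk}:=\frac1{\Gamma_N}+\frac{\delta_{jk}}{\Gamma_j}.
\end{equation}
This Lie--Poisson bracket does not depend on $m$.
If $\Gamma\ne0$, then $-B^{-1}$ is the matrix $\mathcal K$ of \cite{Oh}; we do not need $B$ to be invertible.
Every $s_{jk}$ is linear in $\J$, and so $\J$ satisfies a closed Lie--Poisson equation, the \textit{shape dynamics}.

\subsection{The Complexified Dual Pair}
Replacing each $\bar q_j$ by an independent vector $q_j'\in\C^m$ gives the complexified phase space $\mathcal P:=\C^{2Nm}$.
All the objects above extend rationally to $\mathcal P$, with primes in place of bars.
The next lemma says that $\M$ and $\J$ form a dual pair.
It is a complexified, affine version of the matrix dual pairs in \cite{BaWu,SkVi}.

\begin{lemma}\label{lem:dual}
At each point of $\mathcal P$ where $\J$ has rank $\min(m,N-1)$, the space $\ker d\M$ is spanned by the Hamiltonian vector fields of the entries of $\J$.
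\end{lemma}

\begin{proof}
By taking symplectic orthogonal complements, it suffices to show that $\ker d\J$ consists of the vectors \eqref{eq:motions}.
These vectors do annihilate $\J$.
For the converse, write $\J=WZ$, where $Z$ has columns $z_j$ and $W$ has rows $z_j'^{\,T}$.
Both factors have maximal rank.
Suppose that $\delta W\,Z+W\delta Z=0$.
We need a matrix $L$ with $\delta Z=LZ$ and $\delta W=-WL$; the vectors $\ell,\ell'$ are then determined by $\delta q_N,\delta q_N'$.

If $N-1\le m$, choose a left inverse $Z^-$ of $Z$ and a right inverse $W^-$ of $W$.
Then
\[
L:=\delta Z\,Z^--W^-\delta W\,(1-ZZ^-)
\]
satisfies both equations.
If $N-1\ge m$, choose a right inverse $Z^-$ of $Z$ and set $L:=\delta Z\,Z^-$.
Then $\delta W=-WL$, and hence $W\delta Z=WLZ$.
Since $W$ is injective, $\delta Z=LZ$.
\end{proof}

\section{Integrability of Three Vortices}\label{sec:three}
\subsection{Casimirs of a Triple}
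For the vortices $1,2,3$, set
\begin{equation*}
u:=q_1-q_2,\qquad v:=q_1-q_3,\qquad a:=\bar u\cdot v,\qquad b:=\bar v\cdot u .
\end{equation*}
The \textit{shape} of the triple is $\mu:=(s_{12},s_{13},a,b)$, that is, the Gram matrix of $u$ and $v$.
Note that $s_{23}=s_{12}+s_{13}-a-b$.
Define
\begin{equation*}
C_1:=\Gamma_1\Gamma_2s_{12}+\Gamma_1\Gamma_3s_{13}+\Gamma_2\Gamma_3s_{23},\qquad
C_2:=s_{12}s_{13}-ab=4(\Delta^2-A^2).
\end{equation*}

\begin{lemma}\label{lem:Casimirs}
The functions $C_1$ and $C_2$ are Casimirs of the bracket on functions of $\mu$, and
\begin{equation}\label{eq:Nambu}
\{f,g\}=\frac{-2\rmi}{\Gamma_1\Gamma_2\Gamma_3}\,\det\frac{\partial(f,g,C_1,C_2)}{\partial(s_{12},s_{13},a,b)} .
\end{equation}
The differentials $dC_1$ and $dC_2$ on the shape space are independent wherever $a\ne b$.
\end{lemma}

\begin{proof}
We may take $N=3$.
Then $C_1=\Gamma\tr R-|I|^2$.
Let $q^\alpha:=(q_1^\alpha,q_2^\alpha,q_3^\alpha)$ and $\mathbf 1:=(1,1,1)$.
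The principal submatrix $\M[0,\alpha,\beta]$ equals $Q\diag(\Gamma_1,\Gamma_2,\Gamma_3)Q^*$, where $Q$ has rows $\mathbf 1,q^\alpha,q^\beta$.
Therefore
\begin{equation}\label{eq:minor}
|u^\alpha v^\beta-u^\beta v^\alpha|^2=\frac{\det\M[0,\alpha,\beta]}{\Gamma_1\Gamma_2\Gamma_3}.
\end{equation}
By Lagrange's identity, the sum of these terms over $\alpha<\beta$ is $C_2$.
So $C_1$ and $C_2$ are polynomials in $\M$, and they commute with all functions of $\mu$.

In dimension four, a bivector that annihilates two independent covectors is determined up to a factor.
We find the factor by comparing
\[
\{s_{12},s_{13}\}=\frac{-2\rmi}{\Gamma_1}(a-b)
\qquad\text{with}\qquad
\det\frac{\partial(C_1,C_2)}{\partial(a,b)}=\Gamma_2\Gamma_3(a-b).
\]
The second identity also gives the last assertion.
\end{proof}

\subsection{Commuting Integrals}
The Casimirs leave the shape dynamics with one degree of freedom.
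To integrate the full system, we evaluate $C_2$ on the projections of the triangle to $\C^2\subset\C^3\subset\dots\subset\C^m$.

\begin{theorem}[Integrability of three vortices]\label{thm:three}
Let $N=3$ and $m\ge2$.
For arbitrary non-zero circulations, the $3m$ functions
\begin{equation*}
H,\qquad |I^\alpha|^2,\quad R^{\alpha\alpha}\quad(1\le\alpha\le m),\qquad
W_k:=\sum_{1\le\alpha<\beta\le k}|u^\alpha v^\beta-u^\beta v^\alpha|^2\quad(2\le k\le m)
\end{equation*}
are in involution, and they are independent outside a proper algebraic subset.
\end{theorem}

\begin{proof}
By \eqref{eq:minor}, all the functions other than $H$ are polynomials in $\M$, and so they commute with $H$.
The flow of $R^{\alpha\alpha}$ multiplies $q^\alpha$ by a phase, which preserves every function in the list.
At each point, the Hamiltonian vector field of $|I^\alpha|^2$ is a translation in the $\alpha$-th coordinate, and so it annihilates each $W_k$ and each $|I^\beta|^2$ with $\beta\ne\alpha$.
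Finally, $W_k$ involves only the entries of $\M$ with indices at most $k$.
These generate the unitary motions of the first $k$ coordinates, under which $W_l$ is invariant for $l\ge k$.
Hence $\{W_k,W_l\}=0$.

To prove independence, arrange the $3m-1$ polynomials in groups: first $(|I^1|^2,R^{11})$, and then $(|I^k|^2,R^{kk},W_k)$ for $k=2,\dots,m$.
The $k$-th group depends only on $q^1,\dots,q^k$.
It therefore suffices to show that its derivative with respect to $q^k$ has full rank at some point.
For $k\ge2$, take $q^1=(0,0,1)$ and $q^\alpha=0$ for $1<\alpha<k$, so that $W_k=|u^k|^2$.
Applying $(\Gamma_j^{-1}\partial/\partial\bar q_j^k)_{j=1}^3$ to the three functions gives
\[
I^k\,\mathbf 1,\qquad q^k,\qquad u^k\,(\Gamma_1^{-1},-\Gamma_2^{-1},0).
\]
These vectors are linearly independent for generic $q^k\in\C^3$.
The first two of them settle the case $k=1$.

All $3m-1$ polynomials commute with $s_{12}$, whereas $\{s_{12},H\}\not\equiv0$ by \eqref{eq:relative}.
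So $H$ is independent of them.
\end{proof}

\section{First Integrals of $N$ Vortices}\label{sec:N}
In this section $N\ge3$, and we work on $\mathcal P$.
Let $\K$ be the field of rational functions on $\mathcal P$ annihilated by $X_H$.
The word \textit{generic} refers to the Zariski topology.

\subsection{Restriction to the Poles of the Hamiltonian}
We have
\begin{equation}\label{eq:XH}
X_H=\rmi\sum_{j<k}\frac{\Gamma_j\Gamma_k}{s_{jk}^m}\,Y_{jk},\qquad Y_{jk}:=\frac{\rmi}{2}X_{s_{jk}} .
\end{equation}
Each $Y_{jk}$ is a linear vector field that moves only the vortices $j$ and $k$.
For example, $Y_{12}$ is given by
\[
\dot q_1=u/\Gamma_1,\qquad \dot q_2=-u/\Gamma_2,\qquad \dot q_1'=-u'/\Gamma_1,\qquad \dot q_2'=u'/\Gamma_2 .
\]

Let $D_{jk}:=\{s_{jk}=0\}\subset\mathcal P$.
This quadric is irreducible because $m\ge2$, and $Y_{jk}$ is tangent to it.
The intersection $S:=D_{12}\cap D_{13}$ is the product of two irreducible quadrics and a vector space, and so it is irreducible as well.
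The functions $a=u'\cdot v$ and $b=v'\cdot u$ take arbitrary values on $S$: choose $u=e_1$, $v=e_2$, $u'=ae_2$, and $v'=be_1$.
At a generic point of $S$, the two quadrics are smooth and transverse, $a\ne b$, and no other $s_{jk}$ vanishes.
The same holds for every intersection $D_{ij}\cap D_{ik}$ with $i,j,k$ distinct.

\begin{lemma}\label{lem:match}
Let $f\in\K$ have neither a zero nor a pole along $D_{12}$.
Then it has neither along any $D_{jk}$, and the restrictions $f_{jk}:=f|_{D_{jk}}$ have the following properties:
\begin{enumerate}
\item[(i)] $Y_{jk}f_{jk}=0$;
\item[(ii)] for distinct $i,j,k$, the functions $f_{ij}$ and $f_{ik}$ are regular and equal at generic points of $D_{ij}\cap D_{ik}$.
\end{enumerate}
\end{lemma}

We prove this in Appendix~\ref{app:match}.
It says that $f$ is constant along generic \textit{broken trajectories}.
By this we mean paths that follow the complex flow of some $Y_{ij}$ inside $D_{ij}$ up to a point of $D_{ij}\cap D_{ik}$, continue along $Y_{ik}$ inside $D_{ik}$, and so on.

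\subsection{Reconstruction Phases at Infinite Energy}
When the shape of a triple returns to its initial value, the vortices themselves need not return; see \cite{HeSh} for these reconstruction phases on the plane.
For broken trajectories the phases are algebraic and can be computed exactly.

Let $\Lambda:=\diag(\Gamma_1,\Gamma_2,\Gamma_3)$, regard $\mathbf 1$ as a column, and define the four-dimensional algebraic group
\[
\G:=\{g\in\mathsf{GL}(3,\C)\mid g\mathbf 1=\mathbf 1,\ \mathbf 1^T\Lambda g=\mathbf 1^T\Lambda\}.
\]
It acts on $(q_1,q_2,q_3)$ by $g$ and on $(q_1',q_2',q_3')$ by $\Lambda^{-1}g^{-T}\Lambda$, and it fixes the other vortices.
The generator of an element $\xi$ of its Lie algebra is $\frac{\rmi}{2}X_\psi$ with $\psi=\sum_{j,k}(\Lambda\xi)_{jk}\,q_j'\cdot q_k$.
Here $\Lambda\xi$ ranges over the matrices with zero row and column sums, so that $\psi$ ranges over the linear functions of $\mu$.
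In particular, $\G$ contains the flows of $Y_{12}$, $Y_{13}$, and $Y_{23}$, and it acts linearly on the shape $\mu$.

\begin{lemma}\label{lem:phase}
Suppose that $\Gamma_1+\Gamma_2\ne0$.
After exchanging the labels $1$ and $2$ if necessary, there is a rational map $\tau\mapsto g(\tau)$ from $\C$ to $\G$ such that:
\begin{enumerate}
\item[(i)] for generic $p\in S$ and $\tau=a(p)/b(p)$, the points $p$ and $g(\tau)p$ have the same shape $\mu$, and they are joined by a broken trajectory whose corners depend rationally on $p$;
\item[(ii)] for all but countably many $\tau$, the Zariski closure of the group generated by $g(\tau)$ has dimension at least two.
\end{enumerate}
\end{lemma}

The map $g$ is computed in Appendix~\ref{app:phase}.
Property (ii) lets us pass from a discrete symmetry to two continuous ones.

\begin{proposition}\label{prop:triple}
Suppose that $\Gamma_1+\Gamma_2\ne0$, and let $f$ be as in Lemma~\ref{lem:match}.
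Then $X_{C_1}f_{12}=X_{C_2}f_{12}=0$ on $D_{12}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Casimirs}, the fields $X_{C_1}$ and $X_{C_2}$ are tangent to $D_{12}$ and to $S$, and they commute with $Y_{12}$.

The map $T(p):=g(\tau(p))p$ preserves $\tau$, and hence it is a birational self-map of $S$.
The map from $p$ to any corner of its broken trajectory is also generically injective, because it has the form $p\mapsto\tilde g(\tau)p$ with $\tilde g(\tau)\in\G$, and $C_1,C_2$ determine $\tau$ up to inversion while the shape at the corner distinguishes $\tau$ from $1/\tau$; see Appendix~\ref{app:phase}.
All the intersections $D_{ij}\cap D_{ik}$ are irreducible of the same dimension, so the corners of a generic $p$ are generic.
Lemma~\ref{lem:match} now shows that $\varphi:=f_{12}|_S$ satisfies $\varphi\circ T=\varphi$.
Write $\varphi=P/Q$ with polynomials $P,Q$.
Then
\begin{equation}\label{eq:PQ}
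P(\gamma p)\,Q(p)=P(p)\,Q(\gamma p)
\end{equation}
for every $p\in S$ at which $g(\tau(p))$ is defined and every integer power $\gamma$ of $g(\tau(p))$.

Fix such a $p$ with $Q(p)\ne0$ and $a\ne b$, and with $\tau$ outside the countable set of Lemma~\ref{lem:phase}.
These points are Zariski dense in $S$.
By \eqref{eq:Nambu}, the field $X_\psi$ fixes $\mu(p)$ exactly when $d\psi$ is a combination of $dC_1$ and $dC_2$ at $\mu(p)$.
So the stabilizer of $\mu(p)$ in $\G$ is two-dimensional, and its generators at $p$ are the combinations of $X_{C_1}(p)$ and $X_{C_2}(p)$.
By Lemma~\ref{lem:phase}, the Zariski closure of the powers of $g(\tau)$ contains the identity component of this stabilizer.
Hence \eqref{eq:PQ} holds on that component, and differentiation gives $X_{C_1}\varphi=X_{C_2}\varphi=0$ at $p$.

It follows that each $X_{C_i}f_{12}$ vanishes on $S$.
It is also invariant under $Y_{12}$, which is generically transverse to $S$ in $D_{12}$ because $Y_{12}s_{13}=(b-a)/\Gamma_1$.
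So it vanishes on an open subset of $D_{12}$, and therefore identically.
\end{proof}

\subsection{From Triples to $N$ Vortices via the Dual Pair}
From now on we label the vortices so that
\begin{equation}\label{eq:label}
|\Gamma_1+\Gamma_2|=\max_{j<k}|\Gamma_j+\Gamma_k| .
\end{equation}
Among three circulations, two have the same sign, and so $\Gamma_0:=\Gamma_1+\Gamma_2\ne0$.

\begin{proposition}\label{prop:M}
Let $f$ be as in Lemma~\ref{lem:match}.
At a generic point of $D_{12}$, the differential $df_{12}$ is a linear combination of the differentials of the entries of $\M|_{D_{12}}$.
\end{proposition}

\begin{proof}
For $3\le j\le N$, set
\[
w_j:=\frac{\Gamma_1q_1+\Gamma_2q_2}{\Gamma_0}-q_j,\qquad a_j:=u'\cdot w_j,\qquad b_j:=w_j'\cdot u .
\]
For a matrix $\xi=(\xi_{jk})_{j,k=3}^N$, define
\[
G_\xi:=\sum_{j,k}\xi_{jk}\,w_j'\cdot w_k,\qquad F_\xi:=\sum_{j,k}\xi_{jk}\,b_ja_k .
\]
The field $Y_{12}$ fixes $w_j$ and $w_j'$, and it scales $u$ and $u'$ at opposite non-zero rates.
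So $G_\xi$ and $F_\xi$ commute with $s_{12}$, and their Hamiltonian vector fields are tangent to $D_{12}$.
Let $\mathfrak h$ be the space of those $\xi$ for which both fields annihilate $f_{12}$.
We claim that $\mathfrak h$ contains all matrices.

The components of $u,u'$ commute with those of $w_j,w_j'$.
The calculation behind \eqref{eq:LP} therefore gives
\[
\{G_\xi,G_\eta\}=-2\rmi\,G_{[\xi,\eta]},\qquad \{G_\xi,F_\eta\}=-2\rmi\,F_{[\xi,\eta]},
\]
where $[\xi,\eta]:=\xi\tilde B\eta-\eta\tilde B\xi$ and $\tilde B_{jk}:=\Gamma_0^{-1}+\delta_{jk}\Gamma_j^{-1}$.
Thus $\mathfrak h$ is closed under this bracket.
In terms of the matrix units $E_{jk}$, the Casimirs of the triple $1,2,j$ are
\begin{equation}\label{eq:Jacobi}
C_1=\Gamma_0\Gamma_j\,G_{E_{jj}}+\Gamma_1\Gamma_2\Big(1+\frac{\Gamma_j}{\Gamma_0}\Big)s_{12},
\qquad C_2=s_{12}\,G_{E_{jj}}-F_{E_{jj}} .
\end{equation}
Proposition~\ref{prop:triple}, applied to this triple, and Lemma~\ref{lem:match}(i) give $E_{jj}\in\mathfrak h$.
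For $j\ne k$ we have
\[
[E_{jj},E_{kk}]=\frac{E_{jk}-E_{kj}}{\Gamma_0},\qquad
[E_{jj},E_{jk}-E_{kj}]=\tilde B_{jj}(E_{jk}+E_{kj})-\frac{2E_{jj}}{\Gamma_0}.
\]
Hence $E_{jk}\in\mathfrak h$ unless $\tilde B_{jj}=\tilde B_{kk}=0$.
That would mean $\Gamma_j=\Gamma_k=-\Gamma_0$, which \eqref{eq:label} excludes.
The claim follows.

The vectors $u,w_3,\dots,w_N$ are obtained from $z_1,\dots,z_{N-1}$ by an invertible linear substitution.
So their Gram matrix, with entries $s_{12}$, $a_k$, $b_j$, and $w_j'\cdot w_k$, may replace $\J$ in Lemma~\ref{lem:dual}.
Its generic rank on $D_{12}$ is $r:=\min(m,N-1)\ge2$.
To see this, let the first $r$ vectors be $e_1,e_2,e_3,\dots,e_r$, let their primed partners be $e_2,e_1,e_3,\dots,e_r$, and let the rest vanish.

At a generic point of $D_{12}$, every vector in $\ker d\M$ is therefore the Hamiltonian vector of a covector
\[
c\,ds_{12}+dG_\xi+\sum_k\alpha_k\frac{da_k}{a_k}+\sum_j\beta_j\frac{db_j}{b_j}.
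\]
The vector is tangent to $D_{12}$ exactly when this covector annihilates $Y_{12}$, that is, when $\sum_k\alpha_k=\sum_j\beta_j$.
In that case the last two sums form a combination of the covectors $d(b_ja_k)=dF_{E_{jk}}$.
By the claim and Lemma~\ref{lem:match}(i), $df_{12}$ vanishes on $\ker d\M\cap TD_{12}$, as required.
\end{proof}

\subsection{Non-Integrability}
We call a function \textit{meromorphic at the origin} if it is a quotient of two convergent power series in $(q,\bar q)$ near $q=0$.
Rational functions, such as $H$, are of this kind.

\begin{theorem}[Absence of additional integrals]\label{thm:Bruns}
Let $m\ge2$ and $N\ge3$, and let the circulations be arbitrary non-zero numbers.
Every first integral of \eqref{eq:motion} that is algebraic, or meromorphic at the origin, is functionally dependent on $H$ and the entries of $\M$.
\end{theorem}

\begin{proof}
Let $\rho$ be the generic rank of $d\M$.
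The field $Y_{12}$ annihilates $\M$, whereas $Y_{12}H$ has a pole along $D_{13}$.
So $H$ and $\M$ provide $\rho+1$ independent elements of $\K$.
We first show that $\trdeg_\C\K\le\rho+1$.

Let $\K_0$ be the field of restrictions to $D_{12}$ of those elements of $\K$ that have no pole along $D_{12}$.
By Proposition~\ref{prop:M}, $\trdeg_\C\K_0\le\rho$.
If some rational functions on $D_{12}$ are algebraically independent over $\K_0$, then any extensions of them to $\mathcal P$ are algebraically independent over $\K$.
Indeed, one could otherwise divide a relation by a coefficient of least order along $D_{12}$ and restrict it.
Hence
\[
(2Nm-1)-\trdeg_\C\K_0\le 2Nm-\trdeg_\C\K ,
\]
which gives the bound.
This proves the theorem for rational integrals.

If $f$ is an algebraic integral, apply $X_H$ to its monic minimal equation over the field of rational functions.
The result is an equation of lower degree, and so all the coefficients of the minimal equation lie in $\K$.
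Thus $f$ is algebraic over $\K$, and the conclusion holds for $f$.

For the remaining case we use Ziglin's lemma \cite{Zi82,BaChRoSi}: given $n$ functionally independent meromorphic germs at the origin, there are $n$ polynomials in them whose lowest-order terms are algebraically independent.
Here the lowest-order term of a quotient of power series is the quotient of their lowest homogeneous parts.
Since $X_H$ is homogeneous, the lowest-order term of a first integral belongs to $\K$.
An additional meromorphic integral would therefore give $\trdeg_\C\K\ge\rho+2$, a contradiction.
\end{proof}

\begin{corollary}[Integrability of $N$ vortices]\label{cor:iff}
For $m\ge2$ and arbitrary non-zero circulations, the system \eqref{eq:motion} is Liouville integrable by functions that are algebraic, or meromorphic at the origin, if and only if $N\le3$.
\end{corollary}

\begin{proof}
The case $N=1$ is trivial, and $N=3$ is Theorem~\ref{thm:three}.
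For $N=2$, the proof of that theorem shows that the $2m$ functions $|I^\alpha|^2$ and $R^{\alpha\alpha}$ suffice; compare \cite{Kh}.

Suppose that $N\ge4$ and that the system is integrable.
At a generic point, the common kernel of the differentials of the $Nm$ integrals is Lagrangian.
By Theorem~\ref{thm:Bruns} it contains $\ker d\M\cap\ker dH$, which is therefore isotropic.

On the other hand, $\ker d\M$ contains $Y_{12},Y_{34},Y_{13},Y_{24}$.
Since $\{s_{12},s_{34}\}=0$, the Pfaffian of $\Omega$ on these four vectors is a non-zero constant times
\[
\{s_{12},s_{24}\}\{s_{34},s_{13}\}-\{s_{12},s_{13}\}\{s_{34},s_{24}\}.
\]
Each bracket is a non-zero multiple of the symplectic area of the triangle involved.
At $(q_1,q_2,q_3,q_4)=(0,e_1,2e_1,\rmi e_1)$, the second product vanishes and the first does not.
So the four vectors generically span a symplectic subspace of dimension four.
Its intersection with $\ker dH$ has dimension at least three and cannot be isotropic.
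\end{proof}

\begin{remark}
The proof uses only that the common level sets of the integrals are isotropic.
It therefore also excludes non-commutative integrability for $N\ge4$ in the same classes of functions.
\end{remark}

\section{Back to the Examples}\label{sec:examples}
\subsection{\boldmath $N=3$}
Lemma~\ref{lem:Casimirs} gives the conservation of $\Delta^2-A^2$ announced in Section~\ref{ssec:examples}.
As on the plane \cite{Oh}, we can read off periodicity by intersecting the level sets of the Casimirs and the Hamiltonian.

\begin{corollary}
Let $N=3$, and suppose that no two circulations sum to zero.
Then almost every solution is global and has periodic shape.
If also $\Gamma\ne0$, then almost every solution is quasi-periodic.
\end{corollary}

\begin{proof}
Fix values of $C_1$, $C_2>0$, and $H\ne0$.
The Gram determinant $C_2$ is at most the product of any two of the $s_{jk}$.
If the shortest side tended to zero on the level set, then the other two would tend to infinity, and so would $|H|$.
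If it tended to infinity, then $H$ would tend to zero.
So the shortest side stays in a compact subset of $(0,\infty)$.
The first formula in \eqref{eq:Jacobi}, with the closest pair in the role of $1,2$, then bounds the other two sides.

The level set in the shape space is thus compact and free of collisions.
For a regular value of $(C_1,C_2,H)$ it is a finite union of circles, on which the shape vector field has no zeros by \eqref{eq:Nambu}.
Since $C_1,C_2,H$ are independent analytic functions, almost every initial condition has such a value.
If $\Gamma\ne0$, then the integrals $|I^\alpha|^2$ also bound the center of vorticity $I/\Gamma$.
The corresponding level sets in Theorem~\ref{thm:three} are then compact, and the Liouville--Arnold theorem applies.
\end{proof}

\subsection{\boldmath $N=4$ with $\Gamma=0$}
Here $I$ is invariant under translations, and $(u,v,I)$ are coordinates for the relative positions.
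The components of $I$ and $\bar I$ commute with all of these coordinates and their conjugates.
On the level $I=0$, the vectors $u$ and $v$ therefore evolve under the Hamiltonian $H(u,v,0)$.
On that level $q_4$ is the center of vorticity of the other three vortices, so this Hamiltonian is a function of their shape $\mu$.
By Lemma~\ref{lem:Casimirs}, $C_1$ and $C_2$ are conserved, and the shape dynamics has one degree of freedom.

The planar integrable case thus persists for all $m$.
By Corollary~\ref{cor:iff}, it does not extend to integrability by algebraic functions on the whole phase space.

\section{Conclusion and Outlook}
\subsection{Conclusion}
Symplectic point vortices have the same Lie--Poisson shape bracket as planar vortices, but they occupy coadjoint orbits of higher rank.
For three vortices, the new shape variable is offset by a Casimir, and the system remains integrable.
For four or more, the Casimirs of overlapping triples generate enough vector fields to exclude every additional algebraic integral.

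\subsection{Outlook}
Our argument takes place on complex hypersurfaces, and it does not construct chaotic real solutions.
Whether \eqref{eq:motion} has horseshoes for all circulations when $N\ge4$ is left open.
It would also be of interest to classify the special levels of the impulses on which the shape dynamics is integrable.

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma~\ref{lem:match}}\label{app:match}
Suppose that $f$ has no pole along $D_{jk}$.
The field $s_{jk}^mX_H$ is regular at generic points of $D_{jk}$ and restricts there to a non-zero multiple of $Y_{jk}$.
This gives (i).

Any two pairs of indices are joined by a chain of pairs in which consecutive ones share an index.
It therefore suffices to treat $D_{12}$ and $D_{13}$.
Near a generic point of $S$, choose holomorphic coordinates $(x,y,\sigma)$ with $x=s_{12}$ and $y=s_{13}$.
By \eqref{eq:XH}, $f$ is annihilated by
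\[
V:=-\rmi\,x^my^mX_H=\Gamma_1\Gamma_2\,y^mY_{12}+\Gamma_1\Gamma_3\,x^mY_{13}+x^my^mY,
\]
where $Y$ is holomorphic.
We have $Y_{12}x=Y_{13}y=0$ and $Y_{12}y=-Y_{13}x=(b-a)/\Gamma_1$.
Hence
\begin{equation}\label{eq:V}
V=(b-a)\big(\Gamma_2\,y^m\partial_y-\Gamma_3\,x^m\partial_x\big)+y^mV_1+x^mV_2+x^my^mY,
\end{equation}
where $V_1,V_2$ are holomorphic and differentiate only in $\sigma$.

For $0<\theta<1$, give $x$, $y$, and $\sigma$ the weights $\theta$, $1-\theta$, and $0$.
Write $f$ as a quotient of power series in $x,y$ with coefficients holomorphic in $\sigma$.
Let $f_\theta$ be the quotient of their parts of lowest weight.
The two Newton polygons have finitely many vertices.
So $f_\theta$ is a locally constant monomial in $x,y$ outside finitely many values of $\theta$, and
\begin{equation}\label{eq:initial}
f_{\theta'}=(f_\theta)_{\theta'}\qquad\text{for $\theta'$ sufficiently close to $\theta$.}
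\end{equation}

The lowest-weight part of $V$ annihilates $f_\theta$.
Since $m\ge2$, formula \eqref{eq:V} shows that this part is a non-zero function of $\sigma$ times
\[
y^m\partial_y\quad(\theta>\tfrac12),\qquad
\Gamma_2y^m\partial_y-\Gamma_3x^m\partial_x\quad(\theta=\tfrac12),\qquad
x^m\partial_x\quad(\theta<\tfrac12).
\]
For $\theta>\frac12$, the weighted homogeneous function $f_\theta$ is thus independent of $y$, and so $f_\theta=\varphi(\sigma)x^n$.
By \eqref{eq:initial}, neither $\varphi$ nor $n$ depends on $\theta\in(\frac12,1)$.
For $\theta$ near $1$, one obtains $f_\theta$ by taking first the lowest power of $x$ and then the lowest power of $y$.
Hence $n$ is the order of $f$ along $D_{12}$, which is zero.
It also follows that $f_{12}$ has order zero along $S$, with $f_{12}|_S=\varphi$.
In the same way, $f_\theta=\tilde\varphi(\sigma)y^{\tilde n}$ for $\theta<\frac12$, where $\tilde n$ is the order of $f$ along $D_{13}$.

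By \eqref{eq:initial}, both $\varphi$ and $\tilde\varphi y^{\tilde n}$ are initial forms of $f_{1/2}$, which is homogeneous in $(x,y)$.
Its degree is therefore $0=\tilde n$, and so $\tilde\varphi=f_{13}|_S$.
Moreover, $f_{1/2}$ is annihilated by $x\partial_x+y\partial_y$ and by $\Gamma_2y^m\partial_y-\Gamma_3x^m\partial_x$.
These two fields are generically independent, so $f_{1/2}$ depends only on $\sigma$.
We conclude that $\varphi=f_{1/2}=\tilde\varphi$, which is (ii). \qed

\section{Proof of Lemma~\ref{lem:phase}}\label{app:phase}
The complex flow of $Y_{12}$ consists of the maps
\[
q_1\mapsto q_1+xu,\qquad q_2\mapsto q_2-\frac{\Gamma_1}{\Gamma_2}xu,
\qquad\text{with}\quad t:=1+\frac{\Gamma_1+\Gamma_2}{\Gamma_2}x\ne0 .
\]
The primed variables transform in the same way, with $-x/t$ in place of $x$.
Thus
\[
(u,v,u',v')\mapsto\Big(tu,\ v+xu,\ \frac{u'}{t},\ v'-\frac xt u'\Big),
\]
and on $D_{12}$ the shape transforms by
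\begin{equation}\label{eq:flow}
(s_{13},a,b)\mapsto\Big(s_{13}+x\Big(b-\frac at\Big),\ \frac at,\ tb\Big).
\end{equation}
Analogous formulas hold for the other pairs.
We start from a generic point of $S$.
Below, $a$ and $b$ denote the initial values, and $\tau=a/b$.

\subsection{The Case $\Gamma_1+\Gamma_3\ne0$}
Follow $Y_{12}$ with $t=\tau$.
By \eqref{eq:flow}, we return to $S$ with shape $(0,0,b,a)$.
Then follow $Y_{13}$ until $v$ has been multiplied by $\tau$.
We return to $S$ again, with the initial shape $(0,0,a,b)$.
Let $g(\tau)$ be the composition of these two maps; this proves (i).

Set $x_j:=(\tau-1)\Gamma_j/(\Gamma_1+\Gamma_j)$ for $j=2,3$.
The matrix of $g(\tau)$ on $(u,v)$ is
\[
\begin{bmatrix}1&x_3\\0&\tau\end{bmatrix}\begin{bmatrix}\tau&0\\x_2&1\end{bmatrix}
=\begin{bmatrix}\tau+x_2x_3&x_3\\ \tau x_2&\tau\end{bmatrix}.
\]
So the eigenvalues of $g(\tau)$ are $1$, $\tau\nu$, and $\tau/\nu$, where
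\begin{equation}\label{eq:nu}
\nu+\frac1\nu=2+\kappa\,\frac{(\tau-1)^2}{\tau},\qquad
\kappa:=\frac{\Gamma_2\Gamma_3}{(\Gamma_1+\Gamma_2)(\Gamma_1+\Gamma_3)}\ne0 .
\end{equation}

Suppose first that $\kappa\ne1$.
Assume that $(\tau\nu)^k(\tau/\nu)^l=1$ for infinitely many $\tau$, with fixed integers $(k,l)\ne(0,0)$.
Then this relation holds on an irreducible component of the curve \eqref{eq:nu}.
That component has a branch with $\tau\to\infty$ and $\nu\sim(\kappa\tau)^{\epsilon}$, where $\epsilon=\pm1$.
Hence $k+l=-\epsilon(k-l)\ne0$, and $\nu/\tau^\epsilon$ is constant, so that $\nu=(\kappa\tau)^\epsilon$.
Substitution in \eqref{eq:nu} gives $\kappa=1$, a contradiction.
So $\tau\nu$ and $\tau/\nu$ are multiplicatively independent for all but countably many $\tau$.
The Zariski closure of the powers of $g(\tau)$ then contains a two-dimensional torus.

Suppose next that $\kappa=1$, which means $\Gamma_1+\Gamma_2+\Gamma_3=0$.
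The eigenvalues are now $1,1,\tau^2$.
The two factors of $g(\tau)$ displace a vector of $\C^3$ in the independent directions $(1,-\Gamma_1/\Gamma_2,0)$ and $(1,0,-\Gamma_1/\Gamma_3)$.
A vector fixed by $g(\tau)$ is therefore fixed by both factors.
For $\tau\ne1$, it must be a multiple of $\mathbf 1$.
Hence $g(\tau)$ has a non-trivial unipotent part.
If $\tau$ is not a root of unity, the Zariski closure of its powers contains a copy of $(\C\setminus\{0\})\times\C$.

\subsection{The Case $\Gamma_1=\Gamma_2=-\Gamma_3$}
After exchanging the labels $1$ and $2$ if necessary, this is the only case left.
The flows of $Y_{13}$ and $Y_{23}$ now translate their pairs.
Set
\[
t:=-\frac1\tau,\qquad y:=\frac{a+b}{a-b}=\frac{1-t}{1+t}.
\]
We follow three flows in succession.
The table gives the action of each on the current $(u,v)$, and the shape $\mu$ after the step.
\[
\begin{array}{c|l|l}
\text{flow}&(u,v)\mapsto&\text{shape}\\ \hline
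Y_{13}&(u+yv,\ v)&(a+b,\ 0,\ a,\ b)\\
Y_{23}&(u-y(v-u),\ v-y(v-u))&(0,\ -a-b,\ -b,\ -a)\\
Y_{12}&(tu,\ v+\tfrac12(t-1)u)&(0,\ 0,\ a,\ b)
\end{array}
\]
In the first two steps, the primed variables transform with $-y$ in place of $y$.
The first corner lies in $D_{13}\cap D_{23}$ and the second in $D_{23}\cap D_{12}$.
So the composition $g(\tau)$ satisfies (i).

Its matrix on $(u,v)$ is
\[
\begin{bmatrix}t&0\\ \frac12(t-1)&1\end{bmatrix}\begin{bmatrix}1+y&y^2\\ y&1-y+y^2\end{bmatrix},
\]
and the eigenvalues $\lambda_\pm$ of this matrix satisfy
\[
\lambda_+\lambda_-=t,\qquad \lambda_++\lambda_-=\frac{t^2+6t+1}{2(1+t)} .
\]
Suppose that $\lambda_+^k\lambda_-^l=1$ for infinitely many $t$, and hence on an irreducible component of this curve.
As $t\to-1$, one eigenvalue tends to infinity while the product tends to $-1$.
This forces $k=l$.
Then $t^k\equiv1$, and so $k=l=0$.
The eigenvalues are thus multiplicatively independent for all but countably many $\tau$, which proves (ii). \qed

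\end{document}
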